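# Conformally invariant pairings and quantization for arbitrary bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the dimension of the space of conformally invariant multilinear differential operators on $\mathbb R^n$, $n\ge3$, between arbitrary irreducible tensor or spinor bundles, for all conformal weights. It is the generic dimension plus explicit corrections, which are multiplicities in finite-dimensional representations. The corrections vanish unless every bundle involved is the source of a nontrivial invariant linear operator. As an application, we decide, for any two irreducible bundles and any order, whether a conformally equivariant quantization exists, and we count its free parameters.

## 1 Introduction

The conformally invariant linear differential operators between irreducible bundles on flat space are known from the work of Boe and Collingwood [3]. Much less is known about operators with several arguments, although Lie derivatives, conserved currents and Rankin–Cohen brackets are of this kind. So is the conformally equivariant quantization of Duval, Lecomte and Ovsienko [8], which pairs a symbol with the section on which its operator acts. For generic conformal weights, such operators are counted by a multiplicity for $\mathfrak{so}(n)$. The difficulty lies at the remaining weights, which include those of functions, vector fields, differential forms and massless fields.

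For bilinear operators on densities, the generic case is due to Ovsienko and Redou [19]. The exceptional weights were studied by Somberg [23] and settled by Clerc [7]. Families of operators are also known on forms [1] and with three scalar arguments [6]. Kroeske [16] treated bilinear operators between arbitrary bundles. He had to exclude finitely many weights, and proposed that each of them comes from an invariant linear operator. For the quantization on densities, Šilhan [22] found the critical shifts and Michel [18] found the resonances, that is, the critical cases in which a quantization still exists. For arbitrary bundles, existence is known away from finitely many shifts [5, 17], and the critical shifts are characterized in [18]. That paper ends with two problems: to find the resonances for arbitrary bundles, and then to treat all invariant bidifferential pairings.

We address both problems in flat conformal geometry. Our first main result, Theorem 2.2, counts the invariant operators between arbitrary irreducible bundles, with no excluded weight and for any number of arguments. There are two sources of exceptional operators. One involves only bundles from Bernstein–Gelfand–Gelfand (BGG) resolutions and is governed by the same invariant tensors as the cup products of Calderbank and Diemer [4]. The other is related to higher symmetries of wave equations [9] and their conserved currents. The theorem gives dimensions; it does not give closed formulas for the operators.

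Our second main result, Theorem 5.1, is a necessary and sufficient numerical condition for the existence of a conformally equivariant quantization between any two irreducible bundles. It concerns the whole space of symbols of degree at most $k$, as in [8], rather than a single submodule.

We write the space of operators as a Lie algebra homology group in degree zero and compute the higher homology. Counts by an Euler characteristic with corrections also occur in effective field theory [13]. We use the translation principle, as in [10], to separate a part governed by finite-dimensional tensor products from a part that factors through walls. Gruber [12] makes a similar separation for algebraic groups. The wall part is located on the null cone. We control it with the $\mathfrak{sl}_2$ that commutes with a Heisenberg algebra, a device familiar from minimal $W$-algebras [20].

Section 2 states the dimension formula. Section 3 sets up the homological tools, and Section 4 contains the proof. Section 5 treats quantization and examples, and Section 6 lists further questions.

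Throughout, $n\geq3$, $m=\lfloor n/2\rfloor$ and $\mathbb N=\{0,1,\dots\}$. All modules are complex, so the signature of the metric plays no role.

## 2 Conformally invariant multilinear operators

### 2.1 Definitions

The conformal Lie algebra $\mathfrak g=\mathfrak{so}(n+2,\mathbb C)$ is graded as $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Here $\mathfrak g_{-1}$ consists of the translations, $\mathfrak g_1$ of the inversions, and $\mathfrak g_0=\mathfrak{so}(n)\oplus\mathbb CE$, with $E$ the dilation. The letter $F$ always denotes a finite-dimensional $\mathfrak g$-module.

A *type* is a finite-dimensional irreducible $\mathfrak g_0$-module $V=(U,\Delta)$. The $\mathfrak{so}(n)$-module $U$ has highest weight $(\mu_1,\dots,\mu_m)$, and $E$ acts by $\Delta\in\mathbb C$. Let $\Gamma(V)=C^\infty(\mathbb R^n,U)$ be the $\mathfrak g$-module of sections of the associated bundle, on which $E$ acts by $x^i\partial_i+\Delta$. Thus $\lambda$-densities have $\Delta=n\lambda$, and $i$-forms have $\Delta=i$. We put
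$$\omega=(\mathbb C,n),\qquad V^\dagger=(U^*,n-\Delta),\qquad V^\flat=(\bar U,n-\Delta),\qquad V^c=(V^\dagger)^\flat .$$
Here $\bar U=U$ for $n$ odd, and $\bar U$ is obtained by changing the sign of $\mu_m$ for $n$ even. For a virtual $\mathfrak g_0$-module $R$, we write $[R:V]$ for the multiplicity of $V$, and $\langle R\rangle=[R:\omega]$. Then $[R:V^\dagger]=\langle R\otimes V\rangle$.

For $r\ge1$, let $d(V_0,\dots,V_r)$ be the dimension of the space of $\mathfrak g$-invariant multidifferential operators
$$\Gamma(V_1)\otimes\dots\otimes\Gamma(V_r)\longrightarrow\Gamma(V_0^\dagger).$$
Pairing with a section of $V_0$ and integrating by parts shows that $d$ is symmetric in $V_0,\dots,V_r$. The *generic dimension* is
$$d_{\rm gen}(V_0,\dots,V_r)=\big\langle V_0\otimes\dots\otimes V_r\otimes S(\mathfrak g_1)^{\otimes(r-1)}\big\rangle .$$
It is the number of $\mathfrak{so}(n)$-invariants in $U_0\otimes\dots\otimes U_r\otimes S^k(\mathbb C^n\otimes\mathbb C^{r-1})$ if $k=n-\sum\Delta_j$ lies in $\mathbb N$, and zero otherwise. We call $e=d-d_{\rm gen}$ the *excess*.

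### 2.2 Invariant linear operators

The infinitesimal character of $\Gamma(V)$ is $(\frac n2-\Delta;\ \mu_1+\frac n2-1,\dots,\mu_m+\frac n2-m)$. If it is that of a finite-dimensional irreducible module $F_V$, we say that $V$ is a *BGG type*. The BGG types with $F_V=F$ are the terms of the BGG resolution
$$B_0(F)\to B_1(F)\to\dots\to B_n(F),$$
and the index is called the *degree*. For $n$ even there are two terms $B_m^\pm(F)$ of degree $m$, labelled by the sign of $\mu_m$. We call them *middle* types. For $F=\mathbb C$ this is the de Rham complex.

The map $V\mapsto V^\dagger$ replaces $F$ by $F^*$ and the degree $i$ by $n-i$. For $n$ even, $B_i(F)^\flat=B_{n-i}(F)$ if $i\neq m$, and $\flat$ exchanges the two middle types. Moreover,
$$V\text{ has degree zero}\iff-\Delta-\mu_1\in\mathbb N.\tag{2.1}$$

We call $V$ *long* if $\Delta<n/2$ and one of the following holds:

- $n$ is odd and $\Delta+\mu_1\in\frac12+\mathbb Z$;
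- $n$ is even, $\Delta+\mu_1\in\mathbb Z$, and $V$ is not middle.

The sources of the Laplace and Dirac operators are long. The map $V\mapsto V^c$ preserves the long types.

**Proposition 2.1** ([3]; see also [10, 21]). *Up to scalars, the nonzero invariant linear differential operators between irreducible bundles are the identities, the arrows of the BGG resolutions, and one operator $\Gamma(V)\to\Gamma(V^\flat)$ for each long $V$.*

We write $V\to V'$ if there is such an operator with $V'\ne V$.

### 2.3 Main result

Define a virtual $\mathfrak g_0$-module by
$$\tau(V)=\begin{cases}V-V^\flat&\text{if }V\text{ is long},\\ V-B_{m+1}(F_V)+B_{m+2}(F_V)-\dots+(-1)^mB_n(F_V)&\text{if }V\text{ is middle},\\0&\text{otherwise}.\end{cases}$$
Put $\iota(F;V,V')=\dim(F\otimes F_V\otimes F_{V'})^{\mathfrak g}$ if $V,V'$ are BGG types, and $\iota=0$ otherwise. Finally, set
$$\nu(F;V,V')=\begin{cases}\langle F\otimes\tau(V)\otimes V'^\flat\rangle&\text{if }V'\text{ is long},\\ \langle F\otimes\tau(V')\otimes V^\flat\rangle&\text{if }V\text{ is long},\\ \tfrac12\big(\gamma\,\iota(F;V,V')-\langle F\otimes\tau(V)\otimes\tau(V')\rangle\big)&\text{if both are middle},\\0&\text{otherwise}.\end{cases}$$
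Here $\gamma=1$ if $V$ and $V'^\dagger$ carry the same sign $\pm$, and $\gamma=0$ if not.

The Weyl group contains an element sending $(U,\Delta)$ to $(\bar U,-\Delta)$, and it preserves the character of $F$. Hence $\langle F\otimes V\otimes V'\rangle=\langle F\otimes V^\flat\otimes V'^\flat\rangle$ for all types. So when both types are long, the first two lines agree and give
$$\nu(F;V,V')=\langle F\otimes V\otimes V'^\flat\rangle-\langle F\otimes V\otimes V'\rangle .$$
In all cases $\nu$ is symmetric in $V,V'$.

**Theorem 2.2.** *Let $V_0,\dots,V_r$ be arbitrary types. If all are BGG types, let $i_j$ be their degrees and $I=\dim(F_{V_0}\otimes\dots\otimes F_{V_r})^{\mathfrak g}$. Otherwise let $I=0$. Then*
$$d(V_0,\dots,V_r)=d_{\rm gen}(V_0,\dots,V_r)+I\binom{r-1}{\,n-1-\sum_j i_j}+\sum_{a<b}\nu(F_{ab};V_a,V_b)-\theta\,I\binom r2 .$$
*The sum runs over the pairs $0\le a<b\le r$ such that $V_j$ has degree zero for every $j\neq a,b$, and $F_{ab}=\bigotimes_{j\ne a,b}F_{V_j}$. The number $\theta$ is $1$ if $n$ is even and all $V_j$ have degree zero, and is $0$ otherwise.*

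For bilinear operators, the first correction equals $I$ when $i_0+i_1+i_2\in\{n-2,n-1\}$ and vanishes otherwise. We also obtain the following form of Kroeske's proposal.

**Corollary 2.3.** *The excess is nonnegative. It vanishes unless, for every $j$, there is a type $V_j'$ with $V_j\to V_j'$.*

*Proof.* Each correction requires every $V_j$ to be long or of degree at most $n-1$. So $d=d_{\rm gen}$ for generic weights $\Delta_j$ with a given sum. Invariance is a finite linear system depending polynomially on these weights, so $d\ge d_{\rm gen}$ by semicontinuity. ∎

## 3 Invariant operators and Lie algebra homology

### 3.1 A homological formula

We work with $\mathfrak g$-modules that are direct sums of types, and $\operatorname{Ext}$ is taken in this category. Let $\mathcal O$ be the subcategory of finitely generated modules on which $\mathfrak g_{-1}$ acts locally nilpotently. Its objects are finitely generated over the polynomial ring $A=S(\mathfrak g_1)$. It contains:

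- the generalized Verma module $M(V)=A\otimes V$;
- its simple quotient $L(V)$;
- its dual $N(V)$, the module of polynomial sections, whose socle is $L(V)$.

Write $H_k(Z)=H_k(\mathfrak g_1,Z)$. Since $N(W)$ is coinduced, Shapiro's lemma gives
$$\operatorname{Ext}^k(Z,N(W))=\operatorname{Hom}_{\mathfrak g_0}(H_k(Z),W).\tag{3.1}$$
For a tensor product $Z$ of objects of $\mathcal O$, let $\chi(Z)=\sum(-1)^kH_k(Z)$. By the Koszul complex, $\chi(Z)$ is the product of the $\mathfrak g_0$-character of $Z$ with $\sum(-1)^k\Lambda^k\mathfrak g_1$. Thus $\chi(M(V))=\chi(N(V))=V$ and $\chi(F\otimes Z)=F\otimes\chi(Z)$.

Until the end of Section 4, we fix $W=V_0^\dagger$ and put
$$h_k(Z)=[H_k(Z):W],\qquad \varepsilon(Z)=\sum_{k\ge1}(-1)^{k+1}h_k(Z).$$
Let $Z=N(V_1)\otimes\dots\otimes N(V_r)$. An invariant operator has constant coefficients, so it is determined by its restriction to $Z$. Conversely, a morphism $Z\to N(W)$ is a differential operator, by translation invariance and homogeneity. Hence $d=h_0(Z)$. As $d_{\rm gen}=[\chi(Z):W]$, we get
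$$e(V_0,\dots,V_r)=\varepsilon\big(N(V_1)\otimes\dots\otimes N(V_r)\big).\tag{3.2}$$

We have $H_k(X\otimes Y)=\operatorname{Tor}^A_k(X,Y)$, where the action of $\mathfrak g_1$ on $Y$ is twisted by $-1$. The words *free* and *torsion* refer to $A$. The torsion submodule $X^{\rm tor}$ of $X\in\mathcal O$ is a $\mathfrak g$-submodule, because $A$ acts ad-nilpotently on $\mathfrak g$. Since $F\otimes X$ is filtered by copies of the $A$-module $X$, we have $(F\otimes X)^{\rm tor}=F\otimes X^{\rm tor}$.

We call $X\in\mathcal O$ *thin* if it has projective dimension at most one over $A$. We call it *reduced* if it has no nonzero finite-dimensional submodule. Both properties are preserved by $F\otimes-$ and by taking direct summands.

Let $q\in A$ be the invariant quadratic form. The associated primes of $X$ are $\mathfrak g_0$-stable, so they are among $0$, $(q)$ and $\mathfrak g_1A$. The last one does not occur if $X$ is reduced.

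### 3.2 Translation functors

We need four known facts. The first two describe composition series [3, 11, 21], and the third is the translation principle [10], [14, Ch. 7]. A *BGG block* is the subcategory of $\mathcal O$ with the infinitesimal character of an irreducible $F$. A *projective functor* is a direct summand of a functor $F\otimes-$.

**(O1)** If $V$ is not a BGG type, then $M(V)=N(V)$ is simple unless $V$ is long. In the long case, $M(V^\flat)$ is simple and $L(V)=M(V)/M(V^\flat)$. These two simple modules form a block equivalent to the principal block of $\mathfrak{sl}_2$. Its indecomposable objects are $L(V)$, $M(V^\flat)$, $M(V)$, $N(V)$ and the projective cover of $M(V^\flat)$. The last one has a Verma filtration, and $N(V)/L(V)=M(V^\flat)$. The other non-BGG blocks are semisimple.

**(O2)** Let $B=B_0(F)$ and $L_1(F)=L(B_1(F))$. The module $M(B)$ is projective in $\mathcal O$. For $n$ odd, put $Q(F)=M(B)$. For $n$ even, $M(B^\flat)$ is a simple submodule of $M(B)$, and we put $Q(F)=M(B)/M(B^\flat)$. In both cases there is an exact sequence
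$$0\to L_1(F)\to Q(F)\to F\to0.\tag{3.3}$$
Dually, $N(B)/F$ contains $L_1(F)$, with quotient $0$ for $n$ odd and $M(B^\flat)$ for $n$ even.

**(O3)** The arrows of a BGG resolution are labelled by the simple roots $\alpha$. Let $\psi_\alpha$ be the translation functor to the wall of $\alpha$, and $\varphi_\alpha$ its adjoint. If the arrow $B\to B'$ has label $\alpha$, then $\psi_\alpha N(B)=\psi_\alpha N(B')=N(V)$ for a non-BGG type $V$, and there is an exact sequence
$$0\to N(B')\to\varphi_\alpha N(V)\to N(B)\to0.\tag{3.4}$$
The module $\varphi_\alpha M(V)$ is filtered by $M(B)$ and $M(B')$. Distinct arrows with the same label give distinct types $V$. If no arrow with label $\alpha$ meets $B$, then $\psi_\alpha N(B)=0$.

For $n$ odd, none of these $V$ is long. For $n$ even, each $\alpha$ labels two arrows. One is an arrow $B\to B'$ with $\deg B<m$, and it gives a long type $V_\alpha$. The other is $B'^\flat\to B^\flat$, and it gives $V_\alpha^\flat$.

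**(O4)** On the block of an irreducible $F'$ we have
$$F\otimes-\ \simeq\ \bigoplus_{F''}\big(\mathcal T_{F'}^{F''}\big)^{\oplus[F\otimes F':F'']}\oplus G,$$
where the $\mathcal T_{F'}^{F''}$ are the translation equivalences and $G(F')=0$. The module $G(X)$ is a direct summand of a finite sum of modules $F_j\otimes G_j(X)$, where the $G_j$ are projective functors with values in non-BGG blocks. If instead $X$ lies in a non-BGG block, the component of $F\otimes X$ in a BGG block is a direct summand of a finite sum of modules $\varphi_\alpha G_j(X)$, with $G_j$ projective functors.

Fact (O4) follows from the classification of projective functors [2], [14, Ch. 10]. Up to the equivalences $\mathcal T$, an indecomposable projective functor between BGG blocks is the identity or a summand of a nonempty product of functors $\varphi_\alpha\psi_\alpha$. In the second case it kills finite-dimensional modules. A singular source is reduced to this situation, because translating out of it and back gives a multiple of the identity.

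The sequence $0\to F\to N(B_0(F))\to N(B_0(F))/F\to0$ splits over $\mathfrak g_0+\mathfrak g_1$. For $F=\mathbb C$, a complement is given by the functions vanishing at the origin. For general $F$, the sequence is a direct summand of the tensor product of $F$ with that for $\mathbb C$. Since $M(B^\flat)$ is free, (O2) then gives, for every $Y$ and $k\ge1$,
$$H_k\big(N(B_0(F))\otimes Y\big)=H_k(F\otimes Y)\oplus H_k(L_1(F)\otimes Y).\tag{3.5}$$

A *wall module* is a direct summand of a finite sum of modules $F_j\otimes X_j$, with each $X_j$ in a non-BGG block. Examples are $G(X)$ in (O4) and the middle term of (3.4). For $n$ even, put $P_\alpha=\varphi_\alpha L(V_\alpha)$. This module has a simple top [14, §7.14], so it is indecomposable.

**Lemma 3.1.** *A wall module $X$ is thin. Its torsion submodule is a direct sum of modules $P_\alpha$ and of modules $L(V)$ with $V$ long and not BGG. Moreover,*
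$$h_1(X)=\begin{cases}\langle\chi(X^{\rm tor})\otimes V_0^\flat\rangle&\text{if }V_0\text{ is long},\\-\frac12\langle\chi(X^{\rm tor})\otimes\tau(V_0)\rangle&\text{if }V_0\text{ is middle},\\0&\text{otherwise}.\end{cases}$$

*Proof.* By (O1), an object of a non-BGG block is thin, its torsion is a sum of modules $L(V)$, and its quotient by the torsion is free. Therefore $X$ is thin and $X/X^{\rm tor}$ is free, so $H_1(X)=H_1(X^{\rm tor})$. The module $X^{\rm tor}$ is a summand of a sum of modules $F\otimes L(V)$. Its description follows from (O1) and the last part of (O4), since projective functors preserve torsion modules.

It remains to check the formula on each summand. For $L(V)$ we have $H_0=V$ and $H_1=V^\flat$. For $P_\alpha$, consider the free resolution
$$0\to\varphi_\alpha M(V_\alpha^\flat)\to\varphi_\alpha M(V_\alpha)\to P_\alpha\to0 .$$
The two free modules have no generating type in common. So $H_0=B\oplus B'$ and $H_1=B^\flat\oplus B'^\flat$, in the notation of (O3).

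In both cases $H_1=H_0^\flat$, the types in $H_0$ are long or middle, and no type in $H_1$ is long. This gives the first and third lines. If $V_0$ is middle, then $\langle\chi\otimes\tau(V_0)\rangle$ is the alternating sum of the multiplicities in $\chi$ of $W,B_{m-1}(F_W),\dots,B_0(F_W)$. It equals $-2$ for $P_\alpha$ with $B'=W^\flat$, and vanishes on all other summands. This gives the second line. ∎

### 3.3 Localization on the null cone

**Lemma 3.2.** *(a) Let $X$ be thin and $Y=F\otimes Y_1\otimes\dots\otimes Y_s$, with all $Y_j$ reduced. Then $H_k(X\otimes Y)=0$ for $k\ge2$. If $s\ge2$, then $H_1(X\otimes Y)=0$. If $s=1$, then $h_1(X\otimes Y)=0$ unless $V_0$ has degree zero.*

*(b) Let $X,Y\in\mathcal O$ be torsion modules, with $Y$ reduced. Then every $(\mathfrak g_0+\mathfrak g_1)$-linear map $X\to Y$ is $\mathfrak g$-linear.*

*Proof.* A minimal free resolution of a thin module $X$ gives the vanishing for $k\geq 2$, and
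$$H_1(X\otimes Y)=\ker\big(H_1(X)\otimes Y\to H_0(X)\otimes Y\big).\tag{3.6}$$
The map is given by a matrix over $A$ that is injective over the fraction field.

Suppose $s\ge2$. The associated varieties of $Y_1\otimes\dots\otimes Y_s$ over $A^{\otimes s}$ are products whose factors are the null cone or the whole space. Every vector is a sum of two null vectors, so addition is dominant on each such product. Hence $Y$ is torsion-free for the diagonal action of $A$, and (3.6) vanishes.

For the other statements, let $J\in\mathfrak{so}(n)$ be the Cartan element with $\mu(J)=\mu_1$, and put $t=E-J$. Let $\mathfrak u\subset\mathfrak{so}(n)$ be the eigenspace of $\operatorname{ad}J$ with eigenvalue $1$. Let $\xi\in\mathfrak g_1$ and $\eta\in\mathfrak g_{-1}$ have $J$-weight $1$, and let $z_1,\dots,z_{n-2}$ be a basis of the $J$-weight zero part of $\mathfrak g_1$.

The subspace $\mathbb C\xi+\mathbb C\eta+\mathfrak u$ is abelian, $[\eta,z_a]\in\mathfrak u$, and $\mathfrak u$ has a basis with $[u_a,z_b]=\delta_{ab}\xi$. The commutation relations of $\mathfrak g$ give, after scaling $\eta$,
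$$[q,\eta]\equiv\xi\,\big(t-\tfrac{n-2}2\big)\pmod{A\mathfrak u}.$$
(The constant reflects the singular vector $q\otimes1$ in $M(\mathbb C,\frac{n-2}2)$.)

For $X\in\mathcal O$, the operators $z_a$ and $\xi^{-1}u_a$ generate a Weyl algebra acting on $X[\xi^{-1}]$, and the $u_a$ are locally nilpotent. Hence
$$X[\xi^{-1}]=\mathbb C[z]\otimes X^\natural,\qquad X^\natural=X[\xi^{-1}]^{\mathfrak u}.$$
On $X^\natural$, the operators $f=q/\xi$, $t_0=t-\frac{n-2}2$ and $\eta$ satisfy
$$[t_0,f]=2f,\qquad[t_0,\eta]=-2\eta,\qquad[f,\eta]=t_0.$$
This $\mathfrak{sl}_2$ commutes with $\xi$ and with $E+J$, and $\xi$ raises $E+J$ by $2$. So $X^\natural=\mathbb C[\xi^{\pm1}]\otimes X'$ for an $\mathfrak{sl}_2$-module $X'$.

The operator $\eta$ is locally nilpotent. The $f$-torsion of $X'$ is therefore an integrable submodule, hence a sum of finite-dimensional irreducible modules. The one of dimension $k$ is $\mathbb C[f]/(f^k)$, with a generator of $t$-weight $\frac n2-k$.

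Now let $s=1$. Since $A[\xi^{-1}]=\mathbb C[z,\xi^{\pm1},f]$, we have
$$H_1(X\otimes Y)[\xi^{-1}]=\mathbb C[z,\xi^{\pm1}]\otimes\operatorname{Tor}_1^{\mathbb C[f]}(X',Y').$$
The last factor depends only on the torsion of $X'$ and $Y'$. Summands of dimensions $k$ and $l$ contribute $(f^{\max(k,l)})/(f^{k+l})$. Its $t$-weights are $n-k-l+2j$ with $j\geq\max(k,l)$, so they lie in $n+\mathbb N$. The elements $\xi$ and $z_a$ have $t$-weights $0$ and $1$.

As $Y$ is reduced, (3.6) shows that $H_1(X\otimes Y)$ embeds in its localization. All its $t$-weights thus lie in $n+\mathbb N$. The highest weight vector of $W=V_0^\dagger$ has $t$-weight $n-\Delta-\mu_1$, where $\Delta,\mu_1$ refer to $V_0$. By (2.1), $W$ can occur only if $V_0$ has degree zero.

For (b), both $X^\natural$ and $Y^\natural$ are integrable. A $(\mathfrak g_0+\mathfrak g_1)$-linear map $\phi$ induces a map between them that commutes with $f$ and $t_0$. It therefore commutes with $\eta$, since a weight zero vector killed by $f$ in a finite-dimensional $\mathfrak{sl}_2$-module is invariant.

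The commutator $[\eta,\phi]$ commutes with the $z_a$, because $[\eta,z_a]\in\mathfrak g_0$. So it vanishes on $X[\xi^{-1}]$, and then on $X$ because $Y$ embeds in $Y[\xi^{-1}]$. Finally, $\eta$, $\mathfrak g_0$ and $\mathfrak g_1$ generate $\mathfrak g$. ∎

### 3.4 Shifting the homological degree

A *factor* is one of the following reduced modules $Y$. To each we attach a polynomial $\pi_Y(T)$ and a module $F_Y$.

| $Y$ | $\pi_Y$ | $F_Y$ |
|---|---|---|
| $L_1(F)$ | $T$ | $F$ |
| $N(V)$, with $V$ of degree $i\ge1$ | $T^i(1+T)$ | $F_V$ |
| $N(V)$, with $V$ not a BGG type | $0$ | $0$ |

Let $Z=F\otimes Y_1\otimes\dots\otimes Y_s$ be a product of $F$ with factors. If $W$ is a BGG type, let $c_k(Z)$ be the coefficient of $T^{\deg W-k}$ in
$$[F\otimes F_{Y_1}\otimes\dots\otimes F_{Y_s}:F_W]\ \pi_{Y_1}(T)\cdots\pi_{Y_s}(T).$$
Otherwise let $c_k(Z)=0$. Put $\delta(Z)=h_1(Z)-c_1(Z)$.

**Lemma 3.3.** *We have $h_k(Z)=c_k(Z)$ for all $k\ge2$. Moreover, $\delta(Z)=0$ in each of these cases:*

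1. *$s=0$ or $s\ge3$;*
2. *$s=2$ and $V_0$ is not of degree zero;*
3. *$n$ is odd and $Y_1$ is of the form $L_1(F_1)$.*

*Proof.* For $s=0$ this is Kostant's theorem [15]: for irreducible $F$, the module $H_k(F)$ is the sum of the BGG types of $F$ of degree $k$.

Let $s\ge1$, and write $Z=Y_1\otimes Y'$. If $Y_1=N(V)$ with $V$ not BGG, then $Y_1$ is thin and Lemma 3.2(a) applies. Otherwise (3.3) or (3.4) gives an exact sequence $0\to Y_1\to X\to Y_1'\to0$ with $X$ thin. Here $Y_1'$ is $F_{Y_1}$, or $N(B)$ with $B$ of degree one less. Hence
$$h_k(Y_1\otimes Y')=h_{k+1}(Y_1'\otimes Y')\qquad\text{whenever }h_k(X\otimes Y')=0.$$
This condition always holds for $k\ge2$. For $k=1$ it holds in cases 1 and 2 by Lemma 3.2(a), and in case 3 because $Q(F_1)$ is free.

After this first step the homological degree is at least $2$, so we may repeat without any condition. We use (3.5) on reaching a type of degree zero. If $\pi_{Y_1}=\sum_{j\ge1}p_jT^j$, we obtain
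$$h_k(Z)=\sum_{j\geq1}p_j\,h_{k+j}(F_{Y_1}\otimes Y').$$
Induction on $s$ concludes the proof. ∎

## 4 Proof of the main result

By Lemma 3.3, it remains to compute $\delta$ for one factor, and for two factors in one exceptional case.

### 4.1 One factor

**Proposition 4.1.** *Let $V$ be any type. Put $Y=L_1(F_V)$ if $V$ has degree zero, and $Y=N(V)$ otherwise. Then $\delta(F\otimes Y)=\nu(F;V,V_0)$.*

*Proof.* Write $\iota=\iota(F;V,V_0)$. Let $\beta=1$ if $V$ and $V_0$ are BGG types whose degrees add up to $n-1$, and $\beta=0$ otherwise. Lemma 3.3 and (3.5) give
$$\delta(F\otimes Y)=\varepsilon(F\otimes N(V))-\beta\iota.\tag{4.1}$$
We also have
$$\varepsilon(F\otimes N(V))=\dim\operatorname{Hom}_{\mathfrak g}\big(F\otimes N(V),N(V_0^\dagger)\big)-\langle F\otimes V\otimes V_0\rangle .$$
Taking formal adjoints shows that (4.1) is symmetric in $V$ and $V_0$. We may therefore exclude the case where $V$ is long and $V_0$ is middle.

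If $V$ is not a BGG type, then $F\otimes N(V)$ is a wall module, and its torsion has $\chi=F\otimes\tau(V)$. Lemma 3.1 gives the result.

Now let $V$ be a BGG type. Exact functors act on virtual $\mathfrak g_0$-modules through $\chi$. We claim that
$$\chi(N(V)^{\rm tor})-\tau(V)\in\mathbb Z\,\chi(F_V).\tag{4.2}$$
The functor $\psi_\alpha$ commutes with taking torsion. By (O1), it thus sends $\chi(N(V)^{\rm tor})$ to $\tau(\psi_\alpha V)$, where $\tau(0)=0$.

By (O3), we also have $\psi_\alpha\tau(V)=\tau(\psi_\alpha V)$. This is immediate if $V$ is not middle. If $V$ is middle and $\alpha$ labels $B_{m-1}\to V$, the terms $V$ and $-B_{m+1}$ of $\tau(V)$ give $V_\alpha-V_\alpha^\flat$. For any other $\alpha$, two consecutive terms of $\tau(V)$ cancel, and both sides vanish.

So the left side of (4.2) is killed by every $\psi_\alpha$. Its coefficients at the two ends of each arrow are then opposite, which makes it a multiple of $\chi(F_V)$. This proves (4.2).

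Let $V_{F''}$ be the translate of $V$ to the block of $F''$. By (O4),
$$F\otimes N(V)=\bigoplus_{F''}N(V_{F''})^{\oplus[F\otimes F_V:F'']}\oplus X,\qquad X=G(N(V)).$$
Since $G$ kills $F_V$, equation (4.2) gives
$$\chi(X^{\rm tor})=F\otimes\tau(V)-\sum_{F''}[F\otimes F_V:F'']\,\tau(V_{F''}).$$
Only $F''=F_W$ can contribute to the multiplicities below, and its coefficient is $\iota$. Write $V''=V_{F_W}$; the terms involving it are absent if $W$ is not a BGG type.

By Proposition 2.1, $\varepsilon(N(V''))=\beta+\beta'$, where $\beta'=1$ if $V''$ is long with $V''^\flat=W$, and $\beta'=0$ otherwise. Thus
$$\delta(F\otimes Y)=\beta'\iota+h_1(X).$$
We evaluate $h_1(X)$ by Lemma 3.1.

- If $V_0$ is long, then $\langle\tau(V'')\otimes V_0^\flat\rangle=\beta'$. So $\delta=\langle F\otimes\tau(V)\otimes V_0^\flat\rangle$.
- If $V$ and $V_0$ are middle, then $\beta'=0$ and $\langle\tau(V'')\otimes\tau(V_0)\rangle=\gamma$. So $\delta=\frac12\big(\gamma\iota-\langle F\otimes\tau(V)\otimes\tau(V_0)\rangle\big)$.
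- In the remaining cases $\beta'=0$ and $h_1(X)=0$.

In each case $\delta=\nu(F;V,V_0)$. ∎

### 4.2 Two factors in even dimension

**Lemma 4.2.** *Let $V$ be long, with $M(V^\flat)$ simple. Let $Y\in\mathcal O$ be torsion and reduced. Then*
$$\big\langle H_1\big((M(V)/M(V^\flat))\otimes Y\big)\big\rangle=\dim\operatorname{Hom}_{\mathfrak g}(M(V^c),Y).$$

*Proof.* The homology is the kernel of the map $V^\flat\otimes Y\to V\otimes Y$ given by the matrix of $M(V^\flat)\to M(V)$, with $\mathfrak g_1$ twisted by $-1$. On $\omega$-components this map reads
$$\operatorname{Hom}_{\mathfrak g_0}(V^c,Y)\to\operatorname{Hom}_{\mathfrak g_0}(V^\dagger,Y).$$
It is the restriction along the formal adjoint $M(V^\dagger)\to M(V^c)$, which is again a nonzero $\mathfrak g$-morphism.

The module $M(V^\dagger)$ is simple and has the same rank as $M(V^c)$, so the quotient $M(V^c)/M(V^\dagger)$ is torsion. The kernel above is the space of $(\mathfrak g_0+\mathfrak g_1)$-linear maps from this quotient to $Y$. These maps are $\mathfrak g$-linear by Lemma 3.2(b). Finally, every morphism $M(V^c)\to Y$ kills $M(V^\dagger)$, which is simple and free. ∎

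**Proposition 4.3.** *Let $n$ be even, $V_0=B_0(F_0)$ and $Z=F\otimes L_1(F_1)\otimes L_1(F_2)$. Then*
$$\delta(Z)=\nu\big(F_0\otimes F;B_0(F_2),B_0(F_1)\big)-\dim(F_0\otimes F\otimes F_1\otimes F_2)^{\mathfrak g}.$$

*Proof.* Put $B=B_0(F_1)$ and $Q=Q(F_1)$. The modules $Q$, $L_1(F_1)$ and $L_1(F_2)$ are torsion, since $n$ is even. For $Y,Y'\in\mathcal O$, let
$$\kappa(Y,Y')=\dim\operatorname{coker}\big(\operatorname{Ext}^1(F_1\otimes Y,Y')\to\operatorname{Ext}^1(Q\otimes Y,Y')\big).$$
This number is additive for direct sums in both variables. As $Q$ is thin, (3.1) and (3.3) give, for any type $W'$,
$$\kappa(Y,N(W'))=[H_1(L_1(F_1)\otimes Y):W']-[H_2(F_1\otimes Y):W'].\tag{4.3}$$
By Lemma 3.3, it follows that $\delta(Z)=\kappa(F\otimes L_1(F_2),N(W))$.

*Reduction to $W=\omega$.* By (O4), $F_0^*\otimes N(\omega)=N(W)\oplus G(N(\omega))$. Projective functors preserve filtrations by dual Verma modules. So $G(N(\omega))$ is a summand of a sum of modules $F_j\otimes X_j$, with $X_j$ filtered by modules $N(W')$ for non-BGG types $W'$.

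For reduced $Y$, Lemma 3.2(a) gives $\operatorname{Ext}^1(Q\otimes F_j^*\otimes Y,N(W'))=0$. Hence $\kappa(Y,G(N(\omega)))=0$. Writing $\kappa(Y)=\kappa(Y,N(\omega))$, we obtain
$$\delta(Z)=\kappa(Y_0),\qquad Y_0=F_0\otimes F\otimes L_1(F_2).$$

*An upper bound.* Since $B^c=B_0(F_1^*)$, the module $M(B^c)$ is projective. So
$$\rho(Y):=\dim\operatorname{Hom}_{\mathfrak g}(M(B^c),Y)=[\chi(Y):B^c],$$
because both sides are additive on exact sequences and agree on dual Verma modules. Lemma 4.2, applied to $B$, gives $\kappa(Y)\le\rho(Y)$ for every reduced torsion module $Y$.

*Equality.* For $Y=L_1(F'')$ we have $\rho(Y)=0$, so equality holds. Next let $Y=F'\otimes L(V)$, with $V$ long and not BGG. This module is thin. By (4.3) and Lemma 4.2, applied to $V$,
$$\kappa(Y)=\big\langle H_1(L(V)\otimes F'\otimes L_1(F_1))\big\rangle=\dim\operatorname{Hom}_{\mathfrak g}\big(M(V^c),F'\otimes L_1(F_1)\big).$$
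The component of $F'\otimes L_1(F_1)$ in the block of $V^c$ is torsion, hence a sum of copies of $L(V^c)$. Moreover $\chi(L_1(F_1))=\tau(B)-\chi(F_1)$, and $F'\otimes F_1$ has no component in this block. Therefore
$$\kappa(Y)=[F'\otimes\tau(B):V^c]=\nu(F';B,V)=\nu(F';V,B)=[F'\otimes\tau(V):B^c]=\rho(Y).$$
By additivity and the upper bound, $\kappa=\rho$ on every direct summand of such a $Y$, in particular on the modules $P_\alpha$.

By (O4) and Lemma 3.1, $Y_0$ is a direct sum of modules $L_1(F'')$, $L(V)$ and $P_\alpha$. Hence
$$\delta(Z)=\rho(Y_0)=\big[F_0\otimes F\otimes\big(\tau(B_0(F_2))-\chi(F_2)\big):B^c\big],$$
which is the stated number. ∎

### 4.3 End of the proof of Theorem 2.2

Both sides of the formula are symmetric. We may thus assume that either $V_0$ is not of degree zero, or all $V_j$ are.

Apply (3.5) to every $N(V_j)$ with $j\geq1$ and $V_j$ of degree zero. In positive degrees, the homology of $N(V_1)\otimes\dots\otimes N(V_r)$ becomes the direct sum of the homologies of modules
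$$Z=F\otimes Y_1\otimes\dots\otimes Y_s.$$
There is one such $Z$ for each subset of the indices $j\geq 1$ of degree zero. The module $F$ is the product of the $F_{V_j}$ over this subset. The other indices of degree zero give factors $L_1(F_{V_j})$, and the remaining indices give factors $N(V_j)$.

By (3.2) and Lemma 3.3,
$$e=\sum_Z\sum_{k\ge1}(-1)^{k+1}c_k(Z)+\sum_Z\delta(Z).$$
The first sum vanishes unless all $V_j$ are BGG types. In that case put $p=n-\sum_{j=0}^ri_j$. Then $\sum_Zc_k(Z)=I\binom r{p-k}$, and the first sum is
$$I\sum_{k\ge1}(-1)^{k+1}\binom r{p-k}=I\binom{r-1}{p-1}.$$

In the second sum, only $s=1$ and $s=2$ can contribute. There is one term with $s=1$ for each $b\ge1$ such that all $V_j$ with $j\neq0,b$ have degree zero. By Proposition 4.1, it contributes $\nu(F_{0b};V_0,V_b)$.

Suppose that $V_0$ is not of degree zero. Then the terms with $s=2$ vanish by Lemma 3.3, and all pairs in the theorem contain $0$. This proves the formula.

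Suppose that all $V_j$ have degree zero. There is one term with $s=2$ for each pair $1\le a<b\le r$. For $n$ odd it vanishes by Lemma 3.3, and $\nu(F_{ab};V_a,V_b)=0$ as well, because no BGG type is long or middle. For $n$ even it equals $\nu(F_{ab};V_a,V_b)-I$, by Proposition 4.3. There are $\binom r2$ such pairs, which gives the last term of the formula. ∎

## 5 Conformally equivariant quantization

### 5.1 Existence and uniqueness

Let $V$ and $W$ now be any two types. Let $\mathcal D_k$ be the module of differential operators $\Gamma(V)\to\Gamma(W)$ of order at most $k$, and let
$$\mathcal S_j=\mathcal D_j/\mathcal D_{j-1}=\Gamma(S^j\mathfrak g_{-1}\otimes V^*\otimes W)$$
be the module of symbols of degree $j$. A *conformally equivariant quantization of order $k$* is a family of $\mathfrak g$-equivariant sections $\mathcal S_j\to\mathcal D_j$, for $j\le k$. Such sections are given by differential operators [18, Section 2].

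The multiplicity of $\Gamma(B)$ in $\bigoplus_j\mathcal S_j$ is
$$\sigma(B)=d_{\rm gen}(B,V,W^\dagger).$$
All these copies lie in the single degree $j=\Delta_W-\Delta_V-\Delta_B$.

**Theorem 5.1.** *A conformally equivariant quantization of order $k$ exists if and only if*
$$e(B,V,W^\dagger)=\sum_{B\to B'}\sigma(B')\tag{5.1}$$
*for every type $B$ occurring in the symbols of degree at most $k$. The left side is given by Theorem 2.2, and the sum runs over the at most three operators out of $\Gamma(B)$ listed in Proposition 2.1. When quantizations exist, they form an affine space of dimension $\sum_B\sigma(B)\,e(B,V,W^\dagger)$, summed over the same types $B$.*

*Proof.* Let $B$ occur in degree $j\le k$. The invariant differential maps $\Gamma(B)\to\bigcup_l\mathcal D_l$ are the invariant bidifferential operators $\Gamma(B)\otimes\Gamma(V)\to\Gamma(W)$. They form a space of dimension $\sigma(B)+e(B,V,W^\dagger)$.

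Filter this space by $l$. Taking principal symbols embeds the associated graded space into the space of invariant operators $\Gamma(B)\to\bigoplus_l\mathcal S_l$. By Proposition 2.1, the latter has dimension $\sigma(B)+\sum_{B\to B'}\sigma(B')$. The operators counted by the last sum take values in degrees $l<j$, since $\Delta_{B'}>\Delta_B$.

So (5.1) holds if and only if every invariant operator $\Gamma(B)\to\mathcal S_l$ lifts to $\mathcal D_l$. If this is true for all $B$, lifting the inclusions of the irreducible summands of $\mathcal S_j$, $j\leq k$, gives a quantization. Conversely, composing with a quantization lifts all these operators.

Two quantizations differ by invariant maps $\mathcal S_j\to\mathcal D_{j-1}\simeq\bigoplus_{l<j}\mathcal S_l$. Each copy of $\Gamma(B)$ contributes $\sum_{B\to B'}\sigma(B')$ such maps, which gives the dimension. ∎

The proof shows that the left side of (5.1) never exceeds the right side. By Corollary 2.3, equality is automatic when the right side vanishes. This recovers the criterion of [18] for existence and uniqueness. We call the order $k$ *critical* if the right side is nonzero for some $B$ as in the theorem.

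**Corollary 5.2.** *In a critical case, a quantization can exist only if both $\Gamma(V)$ and $\Gamma(W^\dagger)$ are sources of nontrivial invariant linear operators. For fixed $\mathfrak{so}(n)$-modules and a fixed shift $\Delta_W-\Delta_V$, this leaves finitely many values of $\Delta_V$.*

*Proof.* Some excess must be positive, so Corollary 2.3 applies. A source of a nontrivial operator has $\Delta\in\frac12\mathbb Z$ and $\Delta<n-1+\mu_1$. Applied to $V$ and to $W^\dagger$, this bounds $\Delta_V$ from above and from below. ∎

### 5.2 Examples

**One-forms.** Let $n=4$, and consider operators $\Omega^1\otimes\Omega^1\to\Omega^4$. Here $V_0=B_0(\mathbb C)$ and $V_1=V_2=B_1(\mathbb C)$. We have $d_{\rm gen}=2$, the binomial term is $1$, and $\nu(\mathbb C;V_1,V_2)=1$. So $d=4$, and a basis is
$$d\alpha\wedge d\beta,\qquad d\alpha\wedge*d\beta,\qquad\alpha\wedge d{*d\beta},\qquad\beta\wedge d{*d\alpha}.$$

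**Self-dual forms.** Let $n=4$, $V=\Lambda^2_+$ and $W=W^\dagger=\Lambda^2_-$. Among the symbols of degree at most one, the only arrow $B\to B'$ is the conformal Killing operator. It goes from vector fields $B=B_0(\mathfrak g)$ to trace-free symmetric tensors, and $\sigma(B)=\sigma(B')=1$.

One finds $\langle\mathfrak g\otimes\tau(\Lambda_+^2)\otimes\tau(\Lambda^2_-)\rangle=-2$ and $\iota=0$. Hence $e(B,V,W^\dagger)=\nu(\mathfrak g;\Lambda_+^2,\Lambda_-^2)=1$. This case is critical, (5.1) holds, and the quantizations of order one form an affine line. The two invariant trilinear forms are $\int i_X\phi_-\wedge d\phi_+$ and $\int i_X\phi_+\wedge d\phi_-$.

**Densities.** Take $\lambda$-densities and the shift $\Delta_W-\Delta_V=\frac{n+2}2$. The trace part of the quadratic symbols is $B=(\mathbb C,\frac n2-1)$, and the right side of (5.1) is $1$. We have $V=(\mathbb C,n\lambda)$ and $W^\dagger=(\mathbb C,\frac n2-1-n\lambda)$.

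As $B$ is not a BGG type, the excess is nonzero only if one of $V,W^\dagger$ has degree zero and the other is long. This happens exactly for $\lambda=0$ and $\lambda=\frac{n-2}{2n}$, and the excess is then $1$. These are the resonances found for this component in [18].

## 6 Prospects

The homological formula (3.2), the wall sequences and the decomposition (O4) have analogues for every irreducible $|1|$-graded Lie algebra. What is specific to conformal geometry is that all modules on the walls are thin, and that the null cone is the only intermediate support. In higher rank there is a chain of determinantal varieties, and one may expect a contribution from each of them.

Two questions remain in the conformal case. The first is to find closed formulas for the operators counted by $\nu$. The second is to decide which of the operators counted in Theorem 2.2 have analogues on curved manifolds.

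## References

1. S. Ben Saïd, J.-L. Clerc, K. Koufany, Conformally covariant bi-differential operators for differential forms, *Comm. Math. Phys.* **373** (2020), arXiv:1809.06290.
2. J. Bernstein, S. Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, *Compositio Math.* **41** (1980), 245–285.
3. B. Boe, D. Collingwood, A comparison theory for the structure of induced representations, I, *J. Algebra* **94** (1985), 511–545; II, *Math. Z.* **190** (1985), 1–11.
4. D. Calderbank, T. Diemer, Differential invariants and curved Bernstein–Gelfand–Gelfand sequences, *J. Reine Angew. Math.* **537** (2001), 67–103.
5. A. Čap, J. Šilhan, Equivariant quantizations for AHS-structures, *Adv. Math.* **224** (2010), 1717–1734.
6. J. Case, O. Cieslak, A general construction of conformally covariant tridifferential operators, arXiv:2511.10402.
7. J.-L. Clerc, Singular conformally invariant trilinear forms, I, *Transform. Groups* **21** (2016), 619–652; II, *Transform. Groups* **22** (2017), 651–706.
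8. C. Duval, P. Lecomte, V. Ovsienko, Conformally equivariant quantization: existence and uniqueness, *Ann. Inst. Fourier* **49** (1999), 1999–2029.
9. M. Eastwood, Higher symmetries of the Laplacian, *Ann. of Math.* **161** (2005), 1645–1665.
10. M. Eastwood, J. Slovák, Semiholonomic Verma modules, *J. Algebra* **197** (1997), 424–448.
11. T. Enright, B. Shelton, Categories of highest weight modules: applications to classical Hermitian symmetric pairs, *Mem. Amer. Math. Soc.* **67** (1987), no. 367.
12. J. Gruber, Linkage and translation for tensor products of representations of simple algebraic groups and quantum groups, preprint, 2023.
13. B. Henning, X. Lu, T. Melia, H. Murayama, Operator bases, $S$-matrices, and their partition functions, *J. High Energy Phys.* (2017), no. 10, 199.
14. J. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, Amer. Math. Soc., 2008.
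15. B. Kostant, Lie algebra cohomology and the generalized Borel–Weil theorem, *Ann. of Math.* **74** (1961), 329–387.
16. J. Kroeske, *Invariant bilinear differential pairings on parabolic geometries*, thesis, University of Adelaide, 2008, arXiv:0904.3311.
17. P. Mathonet, F. Radoux, Existence of natural and conformally invariant quantizations of arbitrary symbols, arXiv:0811.3710.
18. J.-P. Michel, Conformally equivariant quantization – a complete classification, *SIGMA* **8** (2012), 022.
19. V. Ovsienko, P. Redou, Generalized transvectants–Rankin–Cohen brackets, *Lett. Math. Phys.* **63** (2003), 19–28.
20. A. Premet, Enveloping algebras of Slodowy slices and the Joseph ideal, *J. Eur. Math. Soc.* **9** (2007), 487–543.
21. O. Shaynkman, I. Tipunin, M. Vasiliev, Unfolded form of conformal equations in $M$ dimensions and $\mathfrak o(M+2)$-modules, *Rev. Math. Phys.* **18** (2006), arXiv:hep-th/0401086.
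22. J. Šilhan, Conformally invariant quantization – towards the complete classification, *Differential Geom. Appl.* **33** (2014), suppl., 162–176.
23. P. Somberg, Rankin–Cohen brackets for orthogonal Lie algebras and bilinear conformally invariant differential operators, arXiv:1301.2687.
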